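\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\le{\leqslant}
\def\ge{\geqslant}

\numberwithin{equation}{section}

\newtheorem{prop}{PROPOSITION}[section]

\theoremstyle{definition}

\newtheorem{theorem}{THEOREM}

\begin{document}
\title[The Twin Prime Formula Via a Determinant]
{\bf The Friedlander--Iwaniec Twin Prime Formula Via a Vandermonde Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:}
We give a short proof of the Friedlander--Iwaniec formula for prime pairs.
It passes through the recent bound $L(1,\chi)\gg 1/\log D$, which we prove in
full by a form of the determinant method that needs no zero estimate.

\section{\bf Introduction}

For a positive even integer $h$, the pairs of primes at distance $h$ are
counted by the sum
\begin{equation}\label{eq:S}
S_h(x)=\sum_{n\le x}\Lambda(n)\Lambda(n+h)\ .
\end{equation}
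Hardy and Littlewood predicted that $S_h(x)\sim BC(h)x$, with
\begin{equation}\label{eq:BC}
B=2\prod_{p>2}\Bigl(1-\frac{1}{(p-1)^2}\Bigr)\ ,\qquad
C(h)=\prod_{\substack{p\mid h\\ p>2}}\frac{p-1}{p-2}\ .
\end{equation}
Heath-Brown [H-B] confirmed this, in certain ranges of $x$, on the assumption
of Siegel zeros; for sharper results see [TT], [MM]. Friedlander and Iwaniec
[FI] found an unconditional version, in which a real character $\chi$ enters
through the value $L(1,\chi)=\sum\chi(n)/n$. We prove their theorem in the
following form.

\begin{theorem}
Let $\chi$ be a real primitive character of conductor $D\ge 3$ and let $h$ be
a positive even integer. Then, for all $x\ge D$,
\begin{equation}\label{eq:main}
S_h(x)=BC(h)x+O\bigl(L(1,\chi)\,x\log x\bigr)\ ,
\end{equation}
with an implied constant depending on $h$ alone.
\end{theorem}

This contains Theorem 1 of [FI], which requires $x\ge D^{3500}$ and allows a
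further error $O(x/\log x)$.

The argument of [FI] uses sieve weights, a shifted convolution formula resting
on Weil's bound, and the Bombieri--Vinogradov theorem. A shorter route opened
in October 2026, when OpenAI [O] showed that Siegel zeros do not exist. That
work leads to
\begin{equation}\label{eq:L}
L(1,\chi)\log D\gg 1\ ;
\end{equation}
see Corollary 3 of [Gra]. By \eqref{eq:L} the error term in \eqref{eq:main}
is never of smaller order than the main term, so an upper bound sieve finishes
the proof. For the same reason the formula, here as in [FI], cannot produce
twin primes. All the difficulty lies in \eqref{eq:L}. We do not quote this
bound; our contribution is a simpler proof of it.

The elementary proofs known to us descend from [O]. There, the primes with
$\chi(p)=-1$ are shown to divide a determinant of monomials to high powers,
and this limits their number provided that the determinant is not zero. Each
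version needs a separate non-vanishing theorem. In [O] it is an interpolation
lemma in three variables, which Kerr [K] replaces by a zero estimate of
Masser. The simplest accounts we have seen, by Granville [Gra] and Guo [Gu],
build on work of Green [Gre], van Dijk [vD] and others, which we know through
these two papers. They stay in the quadratic field, bring in derivatives of
high order, and get the non-vanishing by counting multiple zeros modulo an
auxiliary prime, in the manner of Stepanov.

We omit this step altogether. The ring, the points, the row operation and the
comparison of size with divisibility used below are those of [O]. The new
idea is to select the monomials by minimizing a weight which is
\emph{logarithmic}, rather than linear, in the degree of the first variable.
For such a weight the ordinary Vandermonde determinant is already a good
enough competitor. No interpolation lemma, derivatives or auxiliary prime are
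needed. The price is a poorer constant in \eqref{eq:L} than that of [Gra],
which does not affect Theorem 1.

Besides basic facts on quadratic characters, we quote only Dirichlet's theorem
that $L(1,\chi)>0$ and three classical estimates, valid for $t\ge 2$. These
are the estimates of Chebyshev and Mertens,
\begin{equation}\label{eq:CM}
\sum_{p\le t}\log p\ll t\ ,\qquad \sum_{p\le t}\frac{\log p}{p}=\log t+O(1)\ ,
\end{equation}
and Brun's bound (see Theorem 3.11 of [HR])
\begin{equation}\label{eq:Brun}
\#\{p\le t:\ p+h \text{ is prime}\}\ll_h t(\log t)^{-2}\ .
\end{equation}

\section{\bf A Determinant of Least Weight}

In Sections 2--4 we suppose that $D$ exceeds a suitable absolute constant, and
all implied constants are absolute. Put
$$
M=D^{48}\ ,\qquad K=D^{13}\ ,\qquad H=4D^{25/2}\ .
$$

There is a fundamental discriminant $d=\pm D$ such that $\chi(p)=(d/p)$ for
odd primes $p$. Since $D>8$, neither $d$ nor $2d$ is a square, so the field
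$\mathbb Q(\sqrt2,\sqrt d)$ has degree four. Let $\sigma$, $\tau$ be its two
automorphisms which change the sign of $\sqrt d$, and let
$R=\mathbb Z[\sqrt2,\sqrt d]$. The numbers
$$
n_1+n_2\sqrt2+(n_3+n_4\sqrt2)\sqrt d\ ,\qquad 1\le n_1,n_2,n_3,n_4\le D^{12}\ ,
$$
are $M$ distinct elements $\theta_1,\dots,\theta_M$ of $R$, and all their
conjugates are at most $H$ in absolute value.

To a list $\mathbf f=(f_1,\dots,f_M)$ of polynomials in $\mathbb Z[X,Y,Z]$ we
attach the determinant
$$
\Delta(\mathbf f)=
\det\bigl(f_r(\theta_s,\sigma\theta_s,\tau\theta_s)\bigr)_{1\le r,s\le M}\in R\ .
$$
When the $f_r=X^{a_r}Y^{b_r}Z^{c_r}$ are monomials, we set
$$
u=\frac1M\sum_{r}(a_r+1)\ge 1\ ,\qquad v=\frac1M\sum_{r}(b_r+c_r)\ge 0\ ,
$$
and we define the \emph{weight} of the list to be
\begin{equation}\label{eq:w}
w(\mathbf f)=v+K\log u\ .
\end{equation}

The list $1,X,\dots,X^{M-1}$ has weight at most $K\log M$, and it gives the
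Vandermonde determinant of the $\theta_s$, which is not zero. Only finitely
many lists have smaller weight. We may therefore fix a list of monomials
$\mathbf f$ of \emph{least weight subject to} $\Delta(\mathbf f)\ne0$. From
now on $\Delta$, $u$, $v$ refer to this list. From $w(\mathbf f)\le K\log M$
we read off
$$
u\le M\ ,\qquad v\le K\log M=48D^{13}\log D\ .
$$
On the other hand the $f_r$ are distinct, because $\Delta\ne0$. At most
$(\frac12D^{16}+1)^3\le\frac12M$ monomials have degree below $\frac12D^{16}$,
so $u+v\ge\frac14D^{16}$. As $D$ is large, these inequalities give
\begin{equation}\label{eq:uv}
D^{15}<u\le D^{48}\ ,\qquad v\le u/D\ .
\end{equation}

\section{\bf Divisibility of $\Delta$}

Let $p>u/K$ be a prime with $\chi(p)=-1$. It is odd, since $u/K>D^2$. Raising
to the power $p$ is a ring endomorphism of $R/pR$, and by Euler's criterion it
sends $\sqrt d$ to $-\sqrt d$ and $\sqrt2$ to $\pm\sqrt2$. Thus it is induced
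by $\sigma$ or by $\tau$. We treat the first case,
\begin{equation}\label{eq:frob}
\theta^p\equiv\sigma\theta \pmod{pR}\qquad\text{for all }\theta\in R\ ;
\end{equation}
in the second one uses $X^p-Z$ in place of $X^p-Y$ below.

Put $e_r=\lfloor a_r/p\rfloor$ and consider the list $\mathbf g$ of the
polynomials
$$
g_r=(X^p-Y)^{e_r}X^{a_r-pe_r}Y^{b_r}Z^{c_r}\ .
$$
By \eqref{eq:frob}, the $r$-th row of $\Delta(\mathbf g)$ has all its entries
in $p^{e_r}R$. Hence $\Delta(\mathbf g)\in p^{E(p)}R$, where
\begin{equation}\label{eq:E}
E(p)=\sum_r e_r\ge\sum_r\Bigl(\frac{a_r+1}{p}-1\Bigr)=M\Bigl(\frac up-1\Bigr)\ .
\end{equation}

Now expand each $g_r$ by the binomial theorem and use the linearity of the
determinant in each row. This expresses $\Delta(\mathbf g)-\Delta$ as an
integer combination of determinants $\Delta(\mathbf f')$, where the list of
monomials $\mathbf f'$ arises from $\mathbf f$ by exchanging a factor $X^p$
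for $Y$, say $k\ge1$ times in all. These exchanges lower $u$ by $pk/M$ and
raise $v$ by $k/M$. Therefore
$$
w(\mathbf f')-w(\mathbf f)=\frac kM+K\log\Bigl(1-\frac{pk}{Mu}\Bigr)
\le\frac kM\Bigl(1-\frac{Kp}{u}\Bigr)<0\ .
$$
By the choice of $\mathbf f$, every such $\Delta(\mathbf f')$ is zero. So
$\Delta=\Delta(\mathbf g)$, and we have proved

\begin{prop}\label{prop:div}
If $p>u/K$ and $\chi(p)=-1$, then $\Delta\in p^{E(p)}R$, with $E(p)$ as in
\eqref{eq:E}.
\end{prop}

\section{\bf Estimation of $\Delta$}

In any of the four conjugates of $\Delta$, the entries of the $r$-th row are
at most $H^{a_r+b_r+c_r}$ in absolute value, so the conjugate itself is at
most $M!\,H^{M(u+v)}$. The product of the four conjugates is a non-zero
rational integer, and it is divisible by $p^{4E(p)}$ for each prime in
Proposition \ref{prop:div}. Consequently
$$
\sum_{\substack{u/K<p\le u\\ \chi(p)=-1}}M\Bigl(\frac up-1\Bigr)\log p
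\le M\log M+M(u+v)\log H\ .
$$
We divide by $Mu$ and apply \eqref{eq:uv} and Chebyshev's estimate, getting
$$
\sum_{\substack{u/K<p\le u\\ \chi(p)=-1}}\frac{\log p}{p}
\le\log H+O(1)=\frac{25}{2}\log D+O(1)\ .
$$
By Mertens' estimate, the same sum over all the primes of this interval is
$\log K+O(1)=13\log D+O(1)$. These primes lie in $(D^2,D^{48}]$ by
\eqref{eq:uv}, so none of them divides $D$. Hence those with $\chi(p)=1$
contribute at least $\frac12\log D-O(1)$. Since $\log p\le 48\log D$, we
arrive at

\begin{prop}\label{prop:split}
For every real primitive character $\chi$ of sufficiently large conductor $D$,
\begin{equation}\label{eq:split}
\sum_{\substack{D^2<p\le D^{48}\\ \chi(p)=1}}\frac1p\ge\frac1{100}\ .
\end{equation}
\end{prop}

\section{\bf Proof of Theorem 1}

The passage from \eqref{eq:split} to \eqref{eq:L} is classical (compare the
proof of Corollary 3 in [Gra]). The multiplicative function $\lambda=1*\chi$
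is non-negative, and $\lambda(p)=2$ when $\chi(p)=1$. The sum of $\chi$ over
any interval is at most $D$ in absolute value, whence
$\sum_{a>y}\chi(a)/a\ll D/y$. For $t\ge1$ and $y=\sqrt{Dt}$ it follows that
\begin{align*}
\sum_{n\le t}\lambda(n)
&=\sum_{a\le y}\chi(a)\Bigl\lfloor\frac ta\Bigr\rfloor
+\sum_{b\le t/y}\ \sum_{y<a\le t/b}\chi(a)\\
&=L(1,\chi)t+O(y+Dt/y)=L(1,\chi)t+O\bigl(\sqrt{Dt}\bigr)\ .
\end{align*}
For large $D$, Proposition \ref{prop:split} and partial summation now yield
$$
\frac1{50}\le\sum_{D^2<n\le D^{48}}\frac{\lambda(n)}{n}
=46\,L(1,\chi)\log D+O\bigl(D^{-1/2}\bigr)\ .
$$
This is \eqref{eq:L} for all $D$ beyond an absolute constant. The remaining
characters are finite in number and have $L(1,\chi)>0$, so \eqref{eq:L} holds
for every $D\ge3$, with an absolute implied constant.

Finally, let $x\ge D$. By \eqref{eq:Brun}, the terms of $S_h(x)$ in which $n$
and $n+h$ are both prime contribute $O_h(x)$. Those in which one of them is a
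higher power of a prime contribute $O_h(\sqrt x\,\log^2x)$. Using
\eqref{eq:L} we obtain
$$
|S_h(x)-BC(h)x|\ll_h x\ll L(1,\chi)\,x\log D\le L(1,\chi)\,x\log x\ ,
$$
which is \eqref{eq:main}. \qed

\end{document}
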